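# Pulse-trimming feedback for robust control of universal quantum gates: exponential accuracy at the quantum speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learned controllers reach gate fidelities near 99.99% when the Hamiltonian is multiplied by a strong random gain, but they carry no guarantee and their distance from the optimum is unknown. In this paper we determine how the best infidelity depends on the number $N$ of control pulses. Every feedback policy with $N$ equal time steps, including the meta-reinforcement learning algorithm metaQctrl, has mean infidelity at least of order $N^{-2}$, and this order is attained. We then allow one more action, which is to end a pulse early. The resulting training-free algorithm, trimQctrl, realizes any gate on any number of qubits with infidelity exponentially small in $N$, and no policy converges faster than exponentially. For generic targets and zero-mean noise, the horizon need only exceed the noiseless speed limit. Exponential convergence persists when the drift and each control have separate, adversarial, arbitrarily time-varying gains. With the 40 pulses of the metaQctrl benchmark, we prove mean infidelities below $3\times10^{-6}$, $2\times10^{-12}$ and $3\times10^{-8}$ for the Hadamard, $\pi/8$ and phase gates. Finally, adversarial fluctuations of individual couplings are shown to force an error floor.

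**Keywords:** robust quantum control, quantum gates, feedback, quantum speed limit

## 1 Introduction

Quantum computation, communication and sensing all depend on accurate unitary operations [1]. These operations are produced by shaping control fields, and methods such as GRAPE [2] find excellent pulses when the Hamiltonian is known.

Real Hamiltonians are uncertain. Static errors can be cancelled by design, and recent work gives composite gates that compensate several errors together [3] and time-optimal controls with first-order robustness [4]. Errors that change during the gate are harder. Open-loop designs reduce the effect of clock noise and multiplicative noise [5–7], but they cannot respond to the noise that actually occurs.

Reinforcement learning (RL) offers policies that do respond [8]. Zhang, Miao, Pan, Tao and Chen [9] proposed metaQctrl, a meta-RL agent that sees the propagator after each of $N$ equal time steps. In simulations with a strongly fluctuating gain, it outperforms GRAPE and proximal policy optimization and reaches infidelities of order $10^{-4}$. They leave larger systems and fully time-varying disturbances for future work. Leclerc et al. [10] have since bounded the benefit of meta-learning as a function of the number of gradient steps, and Fentaw et al. [11] let the agent choose the horizon and the number of equal steps. None of these works identifies the best fidelity that a policy can achieve.

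Nonlinear control theory provides related tools. Sampled feedback generates gates for driftless systems with known dynamics [12]. Iterated steering stabilizes driftless systems exponentially under small model errors [13,14], and robust stabilization in nearly minimal time is known for such systems [15]. Nilpotent approximation [16] underlies iterative motion planning [17,18]. We use these ideas, together with tracking of a guide trajectory [19] and state-dependent sampling times [20]. The present problem differs in that the drift cannot be turned off, the gain errors are large, and the gate has a deadline.

In this paper we propose trimQctrl. It keeps the observations, amplitude bounds, horizon and pulse budget of [9], but it may shorten a pulse. Its infidelity decays exponentially in $N$ for every gate and a broad class of time-varying disturbances (Theorem 1). In the model of [9], the optimal number of pulses for mean infidelity $\varepsilon$ is $\Theta(\varepsilon^{-1/2})$ with equal steps and $\Theta(\log(1/\varepsilon))$ with trimming (Theorem 2). Further training of an equal-step agent therefore cannot close the gap. To our knowledge these rates are new. Our results are proved analytically, and no simulations are used.

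Section 2 sets out the model, and Section 3 constructs trimQctrl. Section 4 treats single-qubit gates, multi-qubit gates and the limits on all policies. Section 5 concludes.

## 2 Robust control of quantum gates with time-varying gains

Let $d=2^n$, $\mathrm{tr}=\mathrm{Tr}/d$ and $\|A\|^2=\mathrm{tr}(A^\dagger A)$. The propagator obeys

$$\dot U=-iH(t)U,\qquad U(0)=I,\qquad H(t)=g_0(t)H_0+\sum_{k=1}^m g_k(t)u_k(t)H_k, \tag{1}$$

with controls $|u_k|\le u_{\max}$ and unknown gains $g_k$. The $H_k$ are nonzero, traceless, Hermitian and mutually orthogonal. We assume that the matrices $A_k=-iH_k$ generate $\mathfrak{su}(d)$, and we write $H(u)=H_0+\sum_k u_kH_k$.

The systems of [9] have controls $X_j,Y_j$, with $H_0=Z$ for one qubit and $H_0=\sum_j Z_jZ_{j+1}$ otherwise. They satisfy the assumption. The controls generate all one-qubit operators, and $[X_1,H_0]\propto Y_1Z_2$ then gives all operators on the first pair. Subtracting $Z_1Z_2$ and repeating gives every neighbouring pair.

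The target $U_f\in SU(d)$ is not a multiple of $I$. The fidelity is $\mathcal F(U,V)=|\mathrm{tr}(V^\dagger U)|^2$. The function $\mathrm{dist}=\sqrt{1-\mathcal F}$ is the trace distance between Choi states, so it is a bi-invariant metric on gates modulo phase. Put $r(U)=\mathrm{dist}(U,U_f)$. For traceless Hermitian $H$, expanding in its eigenvalues gives

$$\tfrac12|s|\,\|H\|\le \mathrm{dist}(e^{-isH}U,U)\le |s|\,\|H\|, \tag{2}$$

where the lower bound requires $|s|\,\|H\|_{\rm op}\le1$.

Fix a horizon $T$, a budget of $N$ pulses, and $\Delta t=T/N$. Before pulse $j$, a *policy* sees the propagators $U_0,\dots,U_j$. It then stops, or chooses constant amplitudes and a duration $\tau_j\le\Delta t$. The total time is thus at most $T$. An *equal-step* policy always takes $\tau_j=\Delta t$, as the agents of [9] do.

Let $\bar g_{k,j}$ be the time average of $g_k$ over pulse $j$, and let $\mathbb E_j$ condition on everything up to the start of that pulse. A disturbance is *admissible* if

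$$0\le g_k(t)\le b,\qquad \mathbb E_j\bar g_{k,j}\ge a>0\quad(0\le k\le m),\qquad \mathbb E_j\bar g_{0,j}\le a'. \tag{3}$$

Two cases are of particular interest.

* **Clipped Gaussian gains.** As in [9], $g_k=1+\mu_k$ with $\mu_k\sim\mathrm{clip}[\mathcal N(0,\eta_k^2),-1,1]$. The gains may be common or separate. We take one fresh draw per pulse, which makes the problem a Markov decision process. Here $a=a'=1$ and $b=2$, whatever the $\eta_k$.
* **Worst-case gains.** The $g_k$ are arbitrary measurable functions with values in $[a,b]$, and $a'=b$.

Let $T^*(V)$ be the least time in which the noiseless system ($g_k\equiv1$), with amplitude bound $w=u_{\max}a/a'$, reaches $V$ up to phase. This function is bounded, because a right-invariant system whose generators span a compact connected group is controllable in bounded time [21]. Weak compactness of the controls shows that the minimum is attained and that $T^*$ is lower semicontinuous. Define

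$$T_{\rm qsl}=\inf_{\rho>0}\ \sup\{T^*(V):r(V)<\rho\}.$$

Then $T_{\rm qsl}=T^*(U_f)$ at every continuity point of $T^*$, and hence on a dense $G_\delta$ set of targets.

Below, $C$ and $c$ denote positive constants that may change between occurrences. They never depend on $N$.

## 3 The framework of trimQctrl

The algorithm has two loops. The outer loop chooses a noiseless control, called a plan, and the inner loop follows it through the noise. The remaining error generally points in directions that no control actuates directly. The outer loop is therefore arranged so that each such error can be absorbed by a further plan about half as long.

Measured from the start of a plan, let $x_0=\int g_0\,dt$ and $x_k=\int g_ku_k\,dt$. Then (1) becomes $\dot U=\sum_{k=0}^m\dot x_kA_kU$. A *plan* of duration $S$ is a measurable control $v:[0,S]\to[-w',w']^m$ with $w'<w$, extended by zero after $S$. Its path is $y(s)=(s,\int_0^s v)$. Reparametrizing a path does not change the gate it produces. We use the $\ell^1$ norm on $\mathbb R^{m+1}$ and the following standard estimate.

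**Lemma 1.** *Let the vector fields $f_0,\dots,f_m$ and their first derivatives be bounded by $K$. Let $x,y$ be Lipschitz paths from $0$, of length at most $L$, with $\sup|x-y|\le\epsilon$. Solutions of $\dot\xi=\sum\dot x_kf_k(\xi)$ and $\dot\zeta=\sum\dot y_kf_k(\zeta)$ with the same initial value satisfy*
$$\sup|\xi-\zeta|\le K(1+KL)e^{KL}\epsilon .$$
*If the right side is below 1, the bounds on the fields are needed only within distance 1 of $\zeta$.*

*Proof.* Write
$$\xi-\zeta=\int\sum_k\big(f_k(\xi)-f_k(\zeta)\big)\,dy_k+\int\sum_k f_k(\xi)\,d(x_k-y_k).$$
Integration by parts bounds the second term by $K(1+KL)\epsilon$, and Gronwall's inequality gives the claim. For the last statement, argue up to the first time that $|\xi-\zeta|=1$. ∎

### 3.1 The inner loop

Consider a pulse with propagator $W=U_{j+1}U_j^\dagger$ and path increment $\Delta x$. Each $x_k$ is monotone during the pulse, so the Dyson series gives $W=I+\sum_k\Delta x_kA_k+O(|\Delta x|^2)$. Set $u_0=1$. Let $\Delta\hat x_k$ be the point between $0$ and $bu_k\tau$ that is nearest to $\mathrm{Re}\,\mathrm{tr}(A_k^\dagger W)/\|A_k\|^2$. Then

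$$|\Delta\hat x-\Delta x|\le C|\Delta x|^2,\qquad |\Delta x|\le C\tau. \tag{4}$$

Let $\hat x$ be the running sum of these estimates. Given a radius $0<R\le1$, define tracking errors and a margin by

$$e_k=\hat x_k-y_k(\hat x_0)\quad(1\le k\le m),\qquad M=R-\max_k|e_k|.$$

While $\hat x_0<S$, the inner loop applies

$$u_k=\begin{cases}-u_{\max}\,\mathrm{sgn}\,e_k,&|e_k|>R/2,\\ 0,&|e_k|\le R/2,\end{cases}\qquad \tau=\min\{\Delta t,\ \alpha M\}. \tag{5}$$

The plan is thus followed on the clock $\hat x_0$ supplied by the noisy drift, and pulses shorten as the margin shrinks.

**Lemma 2.** *Fix $w'<w$. There are $\alpha,c_1,C>0$ such that the following hold for every plan with $S\le aT$, every $R\in(0,1]$ and every $\Delta t$.*

*(i) For all gains in $[0,b]$, the path $x$ has length at most $C(S+R)$ and stays within $CR$ of $y(\sigma(t))$. Here $\sigma$ is Lipschitz and nondecreasing, takes values in $[0,S]$, starts at $0$, and equals $S$ when the loop ends. In particular, $x_0\le S+CR$.*

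*(ii) For admissible disturbances, there are variables $D_j$, known at the end of pulse $j$, with*
$$|D_j|\le C,\qquad \mathbb E_jD_j\ge c_1\mathbf 1[\tau_j<\Delta t].$$
*Their partial sums are at most $C(1+S/R)$.*

*Proof.* Put $B=b(u_{\max}+w)$, and take $\alpha$ small enough that $\alpha B\le1/4$ and $\alpha b\le1$. It will be decreased further below. We write $e_k'$ for the error after a pulse.

(i) We have $|e_k'-e_k|\le B\tau\le M/4$, so the margin stays positive. A nonzero $\Delta\hat x_k$ has sign opposite to $e_k$ and size at most $R/4<|e_k|$. Therefore every pulse satisfies

$$|e_k'|\le|e_k|-|\Delta\hat x_k|+w'\Delta\hat x_0. \tag{6}$$

Summing gives $\sum|\Delta\hat x_k|\le w'\hat x_0$, and $\hat x_0\le S+R$ throughout. For small $\alpha$, (4) gives $|\Delta x|\le2|\Delta\hat x|$, which proves the length bound.

At the ends of pulses, (4) also gives
$$|x-\hat x|\le C\sum|\Delta x|^2\le C\alpha R\sum|\Delta x|\le CR.$$
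Let $\sigma$ be the minimum of $S$ and the linear interpolation of $\hat x_0$. Since $|e_k|<R$ and each pulse moves both paths by $O(R)$, claim (i) follows.

(ii) Let $\gamma=au_{\max}-a'w'>0$ and $K=(8mB+2\gamma)/a$. Define

$$\Phi=\sum_{k=1}^m\phi_k-\frac{K\hat x_0}{R},\qquad \phi_k=\log\frac{R}{R-|e_k|}\ge0,$$

and let $D_j$ be the decrease of $\Phi$ during pulse $j$. Since $\Phi$ starts at zero, the partial sums are at most $K(1+S/R)$.

Put $z_k=(|e_k'|-|e_k|)/(R-|e_k|)$. Then $|z_k|\le B\tau/(R-|e_k|)\le\alpha B\le1/4$, so $D_j$ is bounded. Moreover,
$$\phi_k'-\phi_k=-\log(1-z_k)\le z_k+z_k^2 .$$
If $|e_k|\le R/2$, this is at most $4B\tau/R$. If $|e_k|>R/2$, then (3), (4) and (6) give, for small $\alpha$,

$$\mathbb E_j(\phi_k'-\phi_k)\le\frac{(-\gamma+C\alpha)\tau}{R-|e_k|}\le-\frac{\gamma\tau}{2(R-|e_k|)}.$$

Also $\mathbb E_j\Delta\hat x_0\ge a\tau/2$ for small $\alpha$. By the choice of $K$,

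$$\mathbb E_jD_j\ge\frac{\gamma\tau}{R}+\sum_{|e_k|>R/2}\frac{\gamma\tau}{2(R-|e_k|)}\ge\frac{\gamma\tau}{2M}.$$

The last inequality uses the first term when $M\ge R/2$, and the largest $|e_k|$ otherwise. A shortened pulse has $\tau=\alpha M$, so we can take $c_1=\alpha\gamma/2$. ∎

### 3.2 The outer loop

Let $\mathfrak g_l$ be the span of the brackets of $A_0,\dots,A_m$ of length at most $l$. Then $\mathfrak g_\nu=\mathfrak g:=\mathfrak{su}(d)$ for some $\nu$. Let $V_l$ be the orthogonal complement of $\mathfrak g_{l-1}$ in $\mathfrak g_l$, with $\mathfrak g_0=0$. Let $\delta_\lambda$ multiply $V_l$ by $\lambda^l$.

**Lemma 3.** *There are $\xi^*\in\mathfrak g$ and $\rho,\kappa,\lambda_1,S_*>0$ with the following property. For $0<\lambda\le\lambda_1$, the set*
$$\mathcal B_\lambda=\{\exp(\delta_\lambda\xi)U_f:\ \|\xi-\xi^*\|<\rho\}$$
*is open, and $r\le C\lambda$ on it. From each of its points there is a plan with $w'=w/2$ and $S\le S_*\lambda$ such that the inner loop with $R=\kappa\lambda$, when it ends, is in $\mathcal B_{\lambda/2}$. This holds for all gains in $[0,b]$.*

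*Proof.* **Rescaling.** Since $[\mathfrak g_i,\mathfrak g_l]\subset\mathfrak g_{i+l}$, the bracket
$$[\xi,\zeta]_\lambda=\delta_\lambda^{-1}[\delta_\lambda\xi,\delta_\lambda\zeta]$$
is polynomial in $\lambda$. At $\lambda=0$ it is a nilpotent Lie bracket with $[V_i,V_l]_0\subset V_{i+l}$. A length-$l$ bracket of the $A_k$ in this algebra is the $V_l$ component of the corresponding ordinary bracket. Hence the $A_k$ generate it. Let $*$ be its Baker–Campbell–Hausdorff product, which makes $\mathfrak g$ a Lie group.

Write $UU_f^\dagger=\exp(\delta_\lambda\xi)$. The Magnus equation for the logarithm of a propagator [22] becomes

$$\dot\xi=\sum_k\frac{\dot x_k}{\lambda}f_k^\lambda(\xi),\qquad f_k^\lambda(\xi)=\psi(\mathrm{ad}^\lambda_\xi)A_k,\qquad \psi(z)=\frac{z}{e^z-1}, \tag{7}$$

where $\mathrm{ad}^\lambda_\xi=[\xi,\cdot\,]_\lambda$. This operator has the same eigenvalues as $\mathrm{ad}_{\delta_\lambda\xi}$, and these are $O(\lambda)$ for bounded $\xi$. Thus $f_k^\lambda(\xi)$ is jointly smooth near $\lambda=0$ on every bounded set. The fields $f_k^0$ are the right-invariant fields of $(\mathfrak g,*)$ with values $A_k$ at the origin.

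**A plan of full rank.** The elements $B_0=A_0$ and $B_k=A_0+(w/2)A_k$ also generate the nilpotent algebra. Put $q=\dim\mathfrak g$. There are indices $k_1,\dots,k_q$ and $p^*\in(0,\infty)^q$ such that
$$P(p)=(p_qB_{k_q})*\cdots*(p_1B_{k_1})$$
has invertible derivative at $p^*$.

This follows from Krener's argument [23]. If a product of $l<q$ factors has rank $l$, its image is locally an $l$-dimensional submanifold. The generating fields cannot all be tangent to it everywhere, since their brackets would be too. Appending a non-tangent field for a short positive time raises the rank by one.

**A self-similar point.** We solve

$$P(p^*)*\xi^*=\delta_{1/2}\,\xi^*. \tag{8}$$

Its $V_l$ component reads $(1-2^{-l})\xi_l^*=Q_l$, where $Q_l$ depends only on $P(p^*)$ and $\xi_1^*,\dots,\xi_{l-1}^*$. It can therefore be solved one layer at a time.

Consider the plan that applies $B_{k_1},\dots,B_{k_q}$ for times $\lambda p_1,\dots,\lambda p_q$. Let $\Psi(\lambda,\xi,p)$ be the endpoint of (7) under this plan, starting from $\xi$. This map is smooth near $(0,\xi^*,p^*)$, and $\Psi(0,\xi,p)=P(p)*\xi$. By (8) and the implicit function theorem, there is $p(\lambda,\xi)$ near $p^*$ with
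$$\Psi(\lambda,\xi,p(\lambda,\xi))=\delta_{1/2}\xi^*$$
whenever $\lambda\le\lambda_1$ and $\|\xi-\xi^*\|\le\rho$.

After decreasing $\rho$ and $\lambda_1$, we have $\sum_i p_i\le S_*$ and $S_*\lambda_1\le aT$, and all the planned trajectories lie in one bounded set. The fields and their derivatives are uniformly bounded on its unit neighbourhood. For small $\lambda_1$, the exponential is a diffeomorphism on the relevant region, which gives the first two assertions.

**Execution.** By Lemma 2(i), the path $x/\lambda$ has bounded length and stays within $C\kappa$ of the reparametrized, rescaled plan. Lemma 1 places the final $\xi$ within $C\kappa$ of $\delta_{1/2}\xi^*$. At scale $\lambda/2$ the same gate has coordinate $\delta_2\xi$, which is within $2^\nu C\kappa$ of $\xi^*$. Choose $\kappa$ so that this is less than $\rho$. ∎

The two loops combine as follows. The constants $\lambda_0$, $R_0$ and $J$ are fixed in Section 4.2.

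> **Algorithm 1: trimQctrl**
>
> **Input:** target $U_f$, bounds $a,a',b$, horizon $T$, budget $N$.
>
> 1. Use (5), with radius $R_0$, to follow a plan from $I$ into $\mathcal B_{\lambda_0}$.
> 2. For $\lambda=\lambda_0,\ \lambda_0/2,\ \dots,\ \lambda_0/2^{J-1}$, compute $\xi=\delta_\lambda^{-1}\log(UU_f^\dagger)$ and use (5), with radius $\kappa\lambda$, to follow the plan $p(\lambda,\xi)$.
> 3. Stop after the last plan or the $N$th pulse, whichever comes first.

## 4 Robust control of quantum gates using trimQctrl

### 4.1 Robust control of a single-qubit gate

We begin with the benchmark of [9]: $T=1.6$, $N=40$, $\Delta t=0.04$, $u_{\max}=5$, and clipped Gaussian gains with $\eta\le1$. Here trimming takes a simpler form that gives explicit constants.

Suppose the gain is common and we wish to apply $e^{-is_0\Delta tH(u)}$. The noise then changes only the speed along this arc. If $s\Delta t$ remains, apply $u$ for the time
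$$\tau=\Delta t\min\{1,s/2\}.$$
Since $g\le2$, the arc is never overshot.

**Proposition 1.** *After $k$ pulses, $\mathbb E s^2\le4\exp(s_0-2-3k/4)$.*

*Proof.* One pulse sends $s$ to $s-g$ if $s\ge2$, and to $s(1-g/2)$ otherwise. Let $\varphi(s)=s^2$ for $s\le2$ and $\varphi(s)=4e^{s-2}$ for $s\ge2$. Then $s^2\le\varphi(s)\le4e^{s-2}$ for all $s\ge0$. Each pulse therefore multiplies $\mathbb E\varphi$ by at most $\max\{\mathbb Ee^{-g},\mathbb E(1-g/2)^2\}$.

The variable $\mu$ is symmetric, and $\mathbb E\mu^2\le1-\sqrt{2/(\pi e)}<0.517$. Also $\cosh\mu\le1+0.544\mu^2$ on $[-1,1]$. Hence
$$\mathbb Ee^{-g}\le e^{-1}(1+0.544\cdot0.517)<0.472,\qquad \mathbb E(1-g/2)^2<0.38.$$
Both are below $e^{-3/4}$. ∎

Up to phase, the $\pi/8$ gate is $e^{-i\pi Z/8}$ and the phase gate is $e^{-i\pi Z/4}$. Thus $u=0$, with $s_0<9.82$ and $s_0<19.64$ respectively. By (2), their mean infidelities after 40 pulses are at most $0.0064\,e^{s_0-32}$. Since $u=0$, these bounds also hold when the drift and controls have separate gains, with deviations $\eta_0$ and $\eta_u$.

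For the Hadamard gate $U_{\rm H}$, put $H_\pm=Z+5X\pm2\sqrt2\,Y$ and $\vartheta=\arccos(3/\sqrt{26})/\sqrt{34}$. Then $e^{-i\vartheta H_\pm}=(3\sqrt2-iH_\pm)/\sqrt{52}$ and $H_-H_+=18+4\sqrt2\,i(5Z-X)$. It follows that

$$e^{-i\vartheta H_-}e^{-i\vartheta H_+}=-i(X+Z)/\sqrt2=-iU_{\rm H}.$$

Each arc has $s_0<4.04$, and we give each 20 pulses. If their remainders are $s$ and $s'$, then $r\le\sqrt{34}\,\Delta t\,(s+s')$. Therefore $\mathbb Er^2\le16\cdot34\,\Delta t^2e^{-12.96}$. Table 1 lists the resulting bounds.

| Gate and noise | metaQctrl, as reported in [9] | Mean infidelity with trimming |
|---|---|---|
| Hadamard, common gain | infidelity of order $10^{-4}$ | $<3\times10^{-6}$ for all $\eta\le1$ |
| $\pi/8$, two gains | $\le10^{-4}$ on 55.9%; $\le10^{-5}$ on 3.1% | $<2\times10^{-12}$ on 100% |
| Phase, two gains | $\le10^{-4}$ on 47.3%; $\le10^{-5}$ on 0% | $<3\times10^{-8}$ on 100% |

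**Table 1.** Results for the same horizon, amplitude bound and pulse budget. Percentages are areas of the square $(\eta_0,\eta_u)\in[0,1]^2$. The middle column is simulated performance with equal steps and a stopping threshold. The right column gives proved upper bounds.

### 4.2 Robust control of a multi-qubit gate

With separate gains, the noise pushes the propagator off every planned arc, and both loops are needed. The following theorem covers the CNOT gate and every other gate on any number of qubits.

**Theorem 1.** *Suppose $aT>T_{\rm qsl}$. There are $C,c>0$ such that, for every $N$ and every admissible disturbance, the output $U$ of trimQctrl satisfies*
$$\mathbb E\,[1-\mathcal F(U,U_f)]\le Ce^{-cN}.$$
*The policy is deterministic and uses no information about the disturbance beyond $a,a',b$. For worst-case gains, the bound holds for each individual choice of the functions $g_k(t)$.*

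*Proof.* Choose $S_0\in(T_{\rm qsl},aT)$ and put $\beta=(aT-S_0)/4$. Choose $\lambda_0\le\lambda_1$ so small that $T^*<S_0$ on $\mathcal B_{\lambda_0}$ and that all plans in step 2 together accumulate $\int g_0\,dt\le\beta/2$. The latter is possible because, by Lemmas 2 and 3, the plan at scale $\lambda$ accumulates at most $C\lambda$.

Take a noiseless control of amplitude at most $w$ and duration at most $S_0$ that reaches $\mathcal B_{\lambda_0}$. We may first multiply $U_f$ by a $d$th root of unity to match the phase. Since $\mathcal B_{\lambda_0}$ is open, we can reduce the amplitude slightly to obtain a plan with $w'<w$.

Apply Lemma 2(i) and Lemma 1 with $f_k(U)=A_kU$. For a small fixed $R_0$, step 1 ends in $\mathcal B_{\lambda_0}$ and accumulates at most $S_0+\beta/2$. Consequently every run satisfies

$$\sum_j\bar g_{0,j}\tau_j\le aT-3\beta. \tag{9}$$

If all plans are completed, Lemma 3 gives $1-\mathcal F\le C4^{-J}$. It remains to show that the budget is rarely exhausted first.

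Let $N_f$ and $N_s$ count the full and shortened pulses, and put $\epsilon=\beta/(aT)$. Let $c_1$ be the smaller of the constants from Lemma 2 for steps 1 and 2. The sums
$$\Sigma_1=\sum_{j:\,\tau_j=\Delta t}(a-\bar g_{0,j}),\qquad \Sigma_2=\sum_j\big(c_1\mathbf 1[\tau_j<\Delta t]-D_j\big)$$
are supermartingales with at most $N$ bounded increments. By Azuma's inequality [24], with probability at least $1-2e^{-cN}$ we have both $\Sigma_1\le a\epsilon N$ and $\Sigma_2\le c_1\epsilon N$.

On this event, (9) gives
$$aN_f\le(aT-3\beta)/\Delta t+a\epsilon N,\qquad\text{that is,}\qquad N_f\le(1-2\epsilon)N.$$
The ratio $S/R$ is bounded over all the plans, so Lemma 2(ii) gives
$$N_s\le\epsilon N+C(1+J).$$
Take $J=\lfloor c_2N\rfloor$ with $c_2>0$ small. For large $N$ we obtain $N_f+N_s<N$, so the algorithm has completed all its plans. Hence $\mathbb E[1-\mathcal F]\le C4^{-J}+2e^{-cN}$. Enlarging $C$ covers small $N$. For fixed gain functions, nothing in the run is random. ∎

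For clipped Gaussian gains, the hypothesis is $T>T_{\rm qsl}$ with the full amplitude bound $u_{\max}$. One policy then serves every noise level, with no adaptation stage.

### 4.3 Limits on every feedback policy

We now take the $n$-qubit model of [9], in which a common gain $g$ multiplies the whole Hamiltonian. The gain is constant during each pulse and is drawn independently from a law on $[0,b]$ with mean 1. We assume that this law dominates a positive multiple of Lebesgue measure on an interval $\mathcal I=[g_-,g_+]$ with $0<g_-<g_+$. Every clipped Gaussian with $\eta>0$ qualifies. Here $a=a'=1$.

Policies may be randomized and may know the law. As in [9], we credit them with the best fidelity seen during the run:
$$\mathcal E=\mathbb E\min_{j\le N}\,[1-\mathcal F(U_j,U_f)].$$

**Theorem 2.** *Fix $T$, and let $N$ be sufficiently large.*

*(a) Every policy has $\mathcal E\ge e^{-CN}$.*

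*(b) Every equal-step policy has $\mathcal E\ge cN^{-2}$. If $T>T^*(U_f)$, some equal-step policy has $\mathcal E\le CN^{-2}$.*

*(c) If $T<T^*(U_f)$, every policy has $\mathcal E\ge c$.*

Together with Theorem 1, this shows that for $T>T_{\rm qsl}$ the optimal infidelity is $\Theta(N^{-2})$ with equal steps and $e^{-\Theta(N)}$ with trimming. For generic targets, the condition on the horizon is also sharp.

The proof uses a coordinate that the controls cannot change quickly near the target. For a traceless Hermitian $G$, set $E=UU_f^\dagger$ and
$$\chi_G=\mathrm{Re}\big[i\,\mathrm{tr}(GE)\,\overline{\mathrm{tr}E}\,\big].$$
Write $E=zI+E_\perp$ with $z=\mathrm{tr}E$. Then $\|E_\perp\|=r$ and $|z|^2=1-r^2$. Differentiating along $\dot E=-iHE$ gives

$$|\chi_G|\le\|G\|\,r,\qquad \dot\chi_G=\mathrm{tr}(GH)+O(r), \tag{10}$$

uniformly over bounded $H$.

*Proof of Theorem 2.* Put $r_j=r(U_j)$ and $\omega=\max_u\|H(u)\|$. Orthogonality gives $\|H(u)\|\ge\|H_0\|$.

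Fix $h\in(0,|\mathcal I|/2]$ with $hT\max_u\|H(u)\|_{\rm op}\le1$. By (2), the outcomes of a pulse for gains $g$ and $g+h$ are at least $2c_3\tau$ apart, where $c_3=h\|H_0\|/4$. At least one of them is therefore at distance $c_3\tau$ or more from the target. This holds for every $g\in[g_-,g_+-h]$, so such gains occupy at least a quarter of $\mathcal I$. Thus, whatever the history and the action, the event

$$g\ge g_-\quad\text{and}\quad r_{j+1}\ge c_3\tau_j \tag{11}$$

has conditional probability at least some fixed $p>0$.

(a) By (2), $r_j\le r_{j+1}+b\omega\tau_j$. On the event (11), this gives $r_j\le(1+b\omega/c_3)\,r_{j+1}$. The event occurs at every pulse with probability at least $p^N$, so
$$\mathcal E\ge r_0^2\,p^N(1+b\omega/c_3)^{-2N}.$$

(b) As a function of $x_0=\int g\,dt\le bT$, the propagator solves the noiseless equation. By (10), there is a fixed $\rho\in(0,r_0)$ such that $d\chi_{H_0}/dx_0\ge\|H_0\|^2/2$ whenever $r\le\rho$.

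Let $\epsilon\le\rho/2$. During one visit to $\{r<\rho\}$, the set $\{r\le\epsilon\}$ is occupied for an $x_0$-time of at most $4\epsilon/\|H_0\|$. Each visit that reaches this set lasts at least $\rho/(2\omega)$, so there are at most $2\omega bT/\rho$ such visits. The total $x_0$-time spent in $\{r\le\epsilon\}$ is therefore at most $C\epsilon$.

Call pulse $j$ an *attempt* if $r_j\le(b\omega+1)\Delta t$. Any other pulse ends with $r_{j+1}\ge\Delta t$. Throughout an attempt, $r\le(2b\omega+1)\Delta t$. An attempt with $g\ge g_-$ uses at least $g_-\Delta t$ of $x_0$-time. Hence there are at most $Q$ such attempts, with $Q$ independent of $N$ and of the policy.

With probability at least $p^{Q+1}$, the event (11) holds at each of the first $Q+1$ attempts that occur. In that case there are at most $Q$ attempts in all, and each ends with $r\ge c_3\Delta t$. This gives $\mathcal E\ge c\,\Delta t^2$.

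For the upper bound, let $y$ be the path of a time-optimal noiseless control. For small $\Delta t$, each gain can be read exactly from $U_{j+1}U_j^\dagger$, so $e_k=x_k-y_k(x_0)$ is known. Apply $u_k=-u_{\max}$ if $e_k\ge0$ and $u_k=u_{\max}$ otherwise. Because the gain is common, induction gives $|e_k|\le2bu_{\max}\Delta t$. By Lemma 1, $r\le C\Delta t$ at the first step with $x_0\ge T^*(U_f)$. By Azuma's inequality, such a step occurs except with probability $e^{-cN}$.

(c) Choose $T'\in(T,T^*(U_f))$. The set of gates reachable without noise in time at most $T'$ is compact, and it lies at positive distance from the target. The total $x_0$ is at most $\Delta t$ times a sum of $N$ independent gains. By the law of large numbers, this is below $T'$ with probability tending to one. ∎

The lower bounds in (a) and (b) also hold for worst-case gains with $a<b$, since an adversary can enforce (11).

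In (1), the whole drift has a single gain. The last result shows that this restriction cannot be removed for the chain.

**Theorem 3.** *Let $n\ge3$, and replace the drift by $\sum_jJ_j(t)Z_jZ_{j+1}$, where the $J_j$ vary separately in $[a,b]$ and $a<b$. There is $\varepsilon_0>0$ such that, for every policy, horizon and budget, an adversary can keep $1-\mathcal F\ge\varepsilon_0$ at all times.*

*Proof.* Take $G=Z_1Z_2-Z_2Z_3$. By (10), $\dot\chi_G=J_1-J_2+O(r)$. Choose $\rho\le r(I)/2$ so that the error term is at most $(b-a)/2$ in size when $r\le2\rho$.

When $r$ falls to $\rho$, the adversary sets $(J_1,J_2)=(b,a)$ if $\chi_G\ge0$, and $(a,b)$ otherwise. It holds this choice until $r$ returns to $2\rho$, and then repeats. Let $\omega$ bound $\|H(t)\|$. Successive choices are at least $\rho/\omega$ apart in time, so the rule is well defined.

While a choice has been held for a time $t$, we have both
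$$\sqrt2\,r\ge|\chi_G|\ge(b-a)t/2\qquad\text{and}\qquad r\ge\rho-\omega t.$$
Eliminating $t$ gives $r\ge\rho\big/\big(1+2\sqrt2\,\omega/(b-a)\big)$. At all other times $r\ge\rho$. ∎

## 5 Conclusion and discussion

We have determined the optimal dependence of gate infidelity on the number of feedback pulses under multiplicative noise. Equal-step policies, however trained, are limited to order $N^{-2}$. Allowing a pulse to end early gives exponential convergence for every gate, including under the fully time-varying disturbances left open in [9]. This suggests that learning agents should be given the pulse duration as an action.

The results have three limitations.

* **Observation.** Like metaQctrl, the algorithm assumes exact and immediate access to the propagator, and it omits decoherence. If the gains are constant during each pulse, a classical monitor of them supplies the propagator. Measurement of a single quantum system does not.
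* **Bandwidth.** The final pulses are short. By (11), any policy that guarantees infidelity $\varepsilon$ against worst-case gains must use a pulse of duration $O(\sqrt\varepsilon)$.
* **Constants.** The constants in Theorem 1 depend on the system and are not evaluated. For the CNOT gate, and for the Hadamard gate with separate gains, our improvement is in the rate. We make no numerical claim for them at the particular $T$ and $N$ used in [9].

Natural next steps are to find the best exponent in Theorem 1 and to allow noisy or delayed observations.

## References

1. M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information* (Cambridge University Press, 2010).
2. N. Khaneja, T. Reiss, C. Kehlet, T. Schulte-Herbrüggen and S. J. Glaser, J. Magn. Reson. **172**, 296 (2005).
3. H. G. Tonchev and N. V. Vitanov, Composite quantum gates simultaneously compensated for multiple errors, arXiv:2604.21594.
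4. L. Balada Gaggioli, Time-optimal robust quantum control for partially known errors, arXiv:2610.21596.
5. H.-J. Ding and R.-B. Wu, Robust quantum control against clock noises in multi-qubit systems, arXiv:1903.10597.
6. C. J. Trout et al., Provably optimal control for multiplicative amplitude control noise, arXiv:2205.06741.
7. R. L. Kosut, G. Bhole and H. Rabitz, Robust quantum control: analysis and synthesis via averaging, arXiv:2208.14193.
8. M. Bukov et al., Phys. Rev. X **8**, 031086 (2018).
9. S. Zhang, Z. Miao, Y. Pan, S. Tao and Y. Chen, Meta-learning assisted robust control of universal quantum gates with uncertainties, arXiv:2406.07225.
10. N. Leclerc, C. Miller and N. Brawand, When does adaptation win? Scaling laws for meta-learning in quantum control, arXiv:2601.18973.
11. H. W. Fentaw, S. Campbell and S. Caton, Adaptive reinforcement learning for robust open quantum system control, arXiv:2605.26925.
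12. H. B. Silveira, P. S. Pereira da Silva and P. Rouchon, Quantum gate generation by T-sampling stabilization, arXiv:1308.1504.
13. M. K. Bennani and P. Rouchon, Robust stabilization of flat and chained systems, Proc. European Control Conference, 2642 (1995).
14. P. Morin and C. Samson, ESAIM Control Optim. Calc. Var. **4**, 1 (1999).
15. C. Prieur and E. Trélat, Quasi-optimal robust stabilization of control systems, arXiv:math/0607457.
16. H. Hermes, SIAM Rev. **33**, 238 (1991).
17. G. Lafferriere and H. J. Sussmann, Motion planning for controllable systems without drift, Proc. IEEE ICRA (1991).
18. Y. Chitour, F. Jean and R. Long, A global steering method for nonholonomic systems, arXiv:1206.6645.
19. N. N. Krasovskii and A. I. Subbotin, *Game-Theoretical Control Problems* (Springer, 1988).
20. A. Anta and P. Tabuada, IEEE Trans. Autom. Control **55**, 2030 (2010).
21. V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972).
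22. S. Blanes, F. Casas, J. A. Oteo and J. Ros, Phys. Rep. **470**, 151 (2009).
23. A. J. Krener, SIAM J. Control **12**, 43 (1974).
24. K. Azuma, Tôhoku Math. J. **19**, 357 (1967).
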